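\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2}}
\numberwithin{equation}{section}

\title{Pythagorean pairs in boxes of prime powers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the integers $p_1^{a_1}\cdots p_N^{a_N}$, where
$p_1,\ldots,p_N$ are the first $N$ primes and $0\le a_i<N$.
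Denote by $f(N)$ the maximum size of a set of such integers in which the
squares of two distinct elements never add up to a square. We show that
\[
 f(N)\ll N^N\exp\bigl(-c\sqrt{\log\log N}\bigr)
\]
for an absolute constant $c>0$. This contains Xiao's bound
$f(N)\ll N^N(\log\log N)^{-1/1296}$. The proof needs only Parseval's
identity, the Cauchy--Schwarz inequality and geometric sums.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History and motivations}

A question of Erd\H os and Graham asks if $x^2+y^2=z^2$ is partition
regular. For two colours, Heule, Kullmann and Marek \cite{HKM} gave a
positive answer by computer, and Leng \cite{Leng} has since given an
analytic proof. Azevedo and Moreira \cite{AM} treated colourings that
arise from completely multiplicative functions.

More is known if only two of the variables must share a colour.
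Frantzikinakis and Host \cite{FH} reduced problems of this kind to
averages of multiplicative functions, which they studied by higher-order
Fourier analysis. Frantzikinakis, Klurman and Moreira
\cite[Theorem~1.2]{FKM} added concentration estimates for pretentious
functions. They proved that a set of positive multiplicative density
contains both legs of some integer right triangle, and also a leg and the
hypotenuse of some such triangle. The survey \cite{Survey} describes their
method.

Xiao \cite{Xiao} made the two-leg theorem quantitative. That proof
develops a quantitative $U^3$ inverse theorem for multiplicative
functions, using equidistribution on nilmanifolds and Hal\'asz's theorem.
It then treats the pretentious functions with Weil's bound, the
fundamental lemma of the sieve and the Tur\'an--Kubilius inequality.

We give a short proof of Xiao's theorem that uses none of these tools and
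yields a stronger bound. All multiplicative functions are handled by one
argument, with no division into pretentious and aperiodic cases. Like
\cite{Xiao}, this paper concerns only pairs of legs.

\subsection{Prime boxes and the main result}

With $p_i$ the $i$th prime, put
\[
 \Phi_N=\{p_1^{a_1}\cdots p_N^{a_N}:a_1,\ldots,a_N\in\{0,\ldots,N-1\}\}.
\]
As in \cite{Xiao}, a set $A\subseteq\Phi_N$ is \emph{admissible} when
$x^2+y^2$ is a nonsquare for all distinct $x,y\in A$, and $f(N)$ is the
maximum size of an admissible set.

\begin{theorem}\label{thm:main}
There is an absolute constant $C\ge1$ such that, for $0<\delta<1/10$,
\begin{equation}\label{eq:threshold}
 N\ge\exp\bigl(\exp\bigl(C\log^2(2/\delta)\bigr)\bigr)
 \quad\Longrightarrow\quad f(N)\le2\delta N^N.
\end{equation}
Consequently, all $N\ge3$ satisfy
\begin{equation}\label{eq:rate}
 f(N)\le20\,N^N\exp\Bigl(-\sqrt{C^{-1}\log\log N}\Bigr).
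\end{equation}
\end{theorem}

This implies the three assertions of \cite[Theorem~1.1]{Xiao}. The first
of them is \eqref{eq:threshold} with the larger quantity
$C\delta^{-1295}\log^2(2/\delta)$ in place of $C\log^2(2/\delta)$. The
other two say that, for large $N$ and $0<b<1/1295$,
\[
 \frac{f(N)}{N^N}
 \ll\left(\frac{(\log\log\log N)^2}{\log\log N}\right)^{1/1295}
 \ll(\log\log N)^{-1/1296},
 \qquad
 \frac{f(N)}{N^N}\ll_b(\log\log N)^{-b}.
\]
They follow from \eqref{eq:rate} on taking $y=\log\log N\ge e$, since
$\exp(-\sqrt{y/C})\ll_b y^{-b}$ and $1\le\log y\ll_b y^b$ for every $b>0$.
In the other direction, Xiao \cite{XiaoLower} has shown that
$f(N)\gg N^{N-1}\log\log\log N$.

\subsection{Notation}

We use $[n]=\{1,\ldots,n\}$, $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$,
and $\|\theta\|$ is the distance from $\theta$ to $0$ in $\T$. Implied
constants without a subscript are absolute. Random variables take finitely
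many values. The symbol $\E$ denotes expectation, and $\E_{x\in S}$ the
uniform average over $S$.

The set $\M$ consists of the homomorphisms from $\Q_{>0}$ to the unit
circle. A reduced fraction $u/v>0$ has height $\hgt(u/v)=\max(u,v)$.
For $V\in\N$, let
\[
 \D(V)=\{u/v:u,v\in\N,\ u\mid V,\ v\mid V\}.
\]
A \emph{Pythagorean ratio} is an $r\in\Q_{>0}$ with $\sqrt{1+r^2}\in\Q$.
Examples are
\[
 R(m,n)=\frac{(m-n)(m+n)}{2mn}\qquad(m,n\in\N,\ m>n).
\]

\section{Proof outline}

\subsection{Fourier transfer}

An admissible set of density $\alpha$ gives a probability measure $\sigma$
on $\M$ with an atom of mass $\alpha$ at the trivial character. The
integral $\int g(r)\,d\sigma(g)$ nearly vanishes for each Pythagorean
ratio $r$ of height at most $N$. We bound the atom by a comparison
principle: given $\varepsilon>0$ and any random positive rational $t$,
there is a random Pythagorean ratio $r$ of controlled height with
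\begin{equation}\label{eq:principle}
 |\E\,g(r)|\le2|\E\,g(t)|+\varepsilon\qquad\text{for all }g\in\M.
\end{equation}

\subsection{Parallelogram correlations}

We take $r=R(m,qa)$. Here $m$ runs over a long interval, the law of $q$ is
almost invariant under multiplication by small integers, and $a$ is $t$
times a random term of an arithmetic progression. Cauchy--Schwarz in
$(m,q)$ bounds $|\E\,g(r)|^2$ by
\[
 3\,\E\,\overline{g(a)}g(b)\,U(a-b,a+b),
\]
where $b$ is an independent copy of $a$, and $U(k,l)$ is the average of
$g(y)\overline{g(y+qk)g(y+ql)}g(y+qk+ql)$ over $y$ and $q$. If $U$ were
constant, this would be at most $3|\E\,g(a)|^2\le3|\E\,g(t)|^2$.

The main observation is that $U$ is nearly constant for formal reasons. It
is positive definite in each variable, and $U(dk,l)\approx U(k,l/d)$ for
small $d$. Suppose the spectral measure of $U(k,\cdot)$ had a large atom
at $\theta$. Then the positive definite sequence $d\mapsto U(dk,l)$ would
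correlate with $e(l\theta/d)$ for many $l$. Since $1/d$ is strictly
convex, this can happen only if $\theta$ is close to a rational number
with small denominator. Hence $U(k,l)$ hardly depends on $l$ along a
suitable progression, and by symmetry it hardly depends on $k$.

\subsection{Iteration and height}

We choose Pythagorean ratios $r_1,r_2,\ldots$ one at a time. By
\eqref{eq:principle}, each new ratio can be chosen so that the integral of
the Riesz product $\prod_s\frac12(1+\Re g(r_s))$ against $\sigma$ is
halved, up to a small error. This integral is at least $\alpha$, so
$O(\log(1/\delta))$ steps give $\alpha\le2\delta$. A step multiplies the
logarithm of the height by $\delta^{-O(1)}$, which explains
\eqref{eq:threshold}.

\subsection{Relations to earlier arguments}

Lemma~\ref{lem:transfer} repeats the computation in
\cite[Proposition~3.3]{Xiao}, a finite form of the spectral reduction in
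\cite{FH,FKM}. Bounding an atom of a measure from the vanishing of its
Fourier coefficients is the viewpoint of Kamae and Mend\`es France
\cite{KMF}. Our factor $t$ plays the role of the averaged dilation in the
``$Q$-trick'' of \cite{FKM}, and the law of $qa$ resembles the double
F\o lner averages of Bergelson and Moreira \cite{BM}.

That dilation invariance restricts point spectrum is familiar from
strongly stationary processes \cite{Jenvey,Stationary}. The use of
Cauchy--Schwarz in Lemma~\ref{lem:atoms} follows Gowers's proof that the
frequencies of multiplicative derivatives respect many additive quadruples
\cite{Gowers}. Lemma~\ref{lem:telescoping} is a standard pigeonholing of
scales; compare \cite{Tao} and \cite[Lemma~8.3]{Xiao}. We have not seen
Propositions~\ref{prop:constant} and~\ref{prop:measure} elsewhere.

\subsection{Reading guide}

Sections~\ref{sec:transfer} and~\ref{sec:correlations} are independent of
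each other, and the second makes no mention of multiplicative functions.
Section~\ref{sec:main} proves \eqref{eq:principle} and carries out the
iteration. No result from the references is used in the proofs.

\section{Fourier transfer}\label{sec:transfer}

\begin{lemma}\label{lem:transfer}
Let $A\subseteq\Phi_N$ be admissible, with $|A|=\alpha N^N>0$. There is a
finitely supported probability measure $\sigma$ on $\M$ such that
$\sigma(\{1\})=\alpha$ and
\[
 0\le\int g(r)\,d\sigma(g)\le\frac{3\log N}{\alpha N}
\]
for every Pythagorean ratio $r$ with $\hgt(r)\le N$.
\end{lemma}

\begin{proof}
Use exponent vectors to view $A$ as a subset of $G=(\Z/N\Z)^N$. For
$\xi\in G$, define $g_\xi\in\M$ by $g_\xi(p_i)=e(\xi_i/N)$ for $i\le N$
and $g_\xi(p_i)=1$ for $i>N$. Set
\[
 \sigma(\{g_\xi\})
 =\alpha^{-1}\bigl|\E_{x\in G}\mathbf1_A(x)e(-\xi\cdot x/N)\bigr|^2.
\]
The total mass is one by Parseval's identity, and $g_0=1$ has mass
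$\alpha$.

If $\hgt(r)\le N$, then $r=\prod_{i\le N}p_i^{d_i}$ for some $d\in\Z^N$
with $\sum_i|d_i|\le2\log N/\log2\le3\log N$. Parseval's identity gives
\[
 \alpha\int g(r)\,d\sigma(g)=\E_{x\in G}\mathbf1_A(x)\mathbf1_A(x+d).
\]
Suppose that no coordinate of $x+d$ wraps around modulo $N$. Then $x$ and
$x+d$ represent integers $y$ and $ry$, which are distinct because $1$ is
not a Pythagorean ratio. The integer $y^2+(ry)^2$ is the square of a
rational, hence of an integer. So such $x$ contribute nothing. The
remaining $x$ have proportion at most $\sum_i|d_i|/N$.
\end{proof}

\section{Parallelogram correlations}\label{sec:correlations}

In this section $K\ge2$ is an integer, $W$ is a positive multiple of
$((2K)^4)!$, and $J=K+4$. We consider a function $U:\Z^2\to\C$ with three
properties.
\begin{enumerate}
\item[(U1)] $U(k,l)=U(l,k)$ for all $k,l$.
\item[(U2)] For each $k$ there is a positive measure $\nu_k$ on $\T$, of
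mass at most one, such that $U(k,l)=\int e(l\xi)\,d\nu_k(\xi)$ for all $l$.
\item[(U3)] $|U(dk,dl)-U(k,l)|\le2/K$ for all $k,l$ and all integers
$2\le d\le2K$.
\end{enumerate}

\subsection{Progressions and Bohr sets}

Put $D_j=W^{4(J-j)}$ and
\begin{align*}
 B_j&=\{\theta\in\T:\|D_j\theta\|\le W^{-8j}\}&&(0\le j\le J),\\
 P_j&=\{W^2D_{j+1}n:n\in[W^{8j+4}]\}&&(0\le j<J).
\end{align*}
Since $D_j=W^4D_{j+1}$, we have $B_{j+1}\subseteq B_j$. As $j$ increases,
$P_j$ becomes longer and finer. The gaps between successive scales are
wide enough to absorb a dilation by any element of $\D(W)$.

\begin{lemma}\label{lem:scales}
Let $0\le j<J$. Let $t$ be a random element of $\D(W)$, possibly constant,
let $h$ be uniform on $P_j$ and independent of $t$, and put $a=th$. Then
$a$ takes values in $[W^{8J}]$, and the following hold.
\begin{enumerate}
\item[(a)] $\|a\theta\|\le1/W$ for all $\theta\in B_{j+1}$.
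\item[(b)] $\mathbf1_{B_{j+1}}(\theta)-1/W\le|\E\,e(a\theta)|^2
 \le\mathbf1_{B_j}(\theta)+1/W$ for all $\theta\in\T$.
\item[(c)] If $j\ge1$, $h'\in P_{j-1}$ and $H:\Z\to[0,1]$, then
 $|\E\,H(a\pm h')-\E\,H(a)|\le1/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $t$. Both $tW$ and $W/t$ belong to $[W^2]$. The variable $a$
is uniform on the first $W^{8j+4}$ positive multiples of the integer
$s=tW^2D_{j+1}$. Thus $a/D_{j+1}\in[W^{8j+7}]$. This gives $a\in[W^{8J}]$
and (a). The lower bound in (b) follows from (a), as
$\cos^2(2\pi/W)\ge1-1/W$.

Next, $D_j/s=W^2/t\in[W^3]$. If $\theta\notin B_j$, it follows that
$\|s\theta\|>W^{-8j-3}$. Summing the geometric series gives
\[
 |\E_{h\in P_j}e(th\theta)|\le\frac1{2W^{8j+4}\|s\theta\|}\le\frac1W.
\]
Averaging over $t$ proves the upper bound in (b).

Finally, $h'=W^2D_jn$ with $n\in[W^{8j-4}]$, so $h'/s\in[W^{8j+1}]$.
Translation by $\pm h'$ therefore moves the progression $tP_j$ along
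itself by at most a fraction $W^{-3}$ of its length. This proves (c).
\end{proof}

\subsection{Absence of large atoms}

The next lemma is the only place where (U3) is used. Its bound is uniform
in $k$.

\begin{lemma}\label{lem:atoms}
If $0\le j<J$, $k\in\Z$ and $\theta\in\T\setminus B_j$, then
$\nu_k(\theta+B_{j+1})\ll K^{-1/4}$.
\end{lemma}

\begin{proof}
Let $l=h-h'$, where $h,h'$ are independent and uniform on $P_j$.

\step{1}{Move a dilation to the first variable.}
For $2\le d\le2K$ we have $1/d\in\D(W)$, so $h/d$ and $l/d$ are integers.
Lemma~\ref{lem:scales}(b) and (U2) give
\[
 \nu_k(\theta+B_{j+1})-\frac1W
 \le\int\Bigl|\E_h\,e\Bigl(\frac hd(\xi-\theta)\Bigr)\Bigr|^2d\nu_k(\xi)
 =\E_l\,e\Bigl(-\frac ld\,\theta\Bigr)U\Bigl(k,\frac ld\Bigr).
\]
By (U3), (U1) and (U2), the number $U(k,l/d)$ is within $2/K$ of
$U(dk,l)=\int e(dk\xi)\,d\nu_l(\xi)$. Take $d=u+v$ and average over
$u,v\in[K]$. With $z_l(u,v)=e\bigl(-\frac l{u+v}\,\theta\bigr)$, we obtain
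\begin{equation}\label{eq:atom}
 \nu_k(\theta+B_{j+1})\le\E_l\,S_l+\frac3K,
 \qquad
 S_l=\sup_{\xi\in\T}\bigl|\E_{u,v\in[K]}z_l(u,v)e(uk\xi)e(vk\xi)\bigr|.
\end{equation}

\step{2}{Use the convexity of $1/d$.}
Cauchy--Schwarz in $u$ gives
$S_l^2\le\E_{v,v'}|\E_uz_l(u,v)\overline{z_l(u,v')}|$. A second
application, in $(v,v')$, gives
\[
 S_l^4\le\E_{v,v'}\bigl|\E_uz_l(u,v)\overline{z_l(u,v')}\bigr|^2
 =\E_{u,u',v,v'\in[K]}\,e(-\rho l\theta),
\]
where
\[
 \rho=\frac1{u+v}-\frac1{u+v'}-\frac1{u'+v}+\frac1{u'+v'}
 =\frac{(u-u')(v-v')(u+u'+v+v')}{(u+v)(u+v')(u'+v)(u'+v')}.
\]
The quadruples with $u=u'$ or $v=v'$ have proportion at most $2/K$. For
the others, the numerator and denominator on the right are nonzero and at
most $(2K)^4$ in absolute value, so $|\rho|\in\D(W)$. As
$\theta\notin B_j$, Lemma~\ref{lem:scales}(b) then gives
\[
 \E_l\,e(-\rho l\theta)=\bigl|\E_h\,e(|\rho|h\theta)\bigr|^2\le1/W.
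\]
Hence $(\E_lS_l)^4\le\E_lS_l^4\le3/K$, and the lemma follows from
\eqref{eq:atom}.
\end{proof}

\subsection{Averaging over scales}

For the rest of the section, fix a random element $t$ of $\D(W)$. For
$0\le j<J$, let $a_j,b_j$ be independent copies of the variable $a$ in
Lemma~\ref{lem:scales}. Define
\[
 \gamma_j=\E\,\nu_{a_j-b_j}(B_{j-2}\setminus B_{j+1})
 \qquad(3\le j\le K+2).
\]

\begin{lemma}\label{lem:telescoping}
We have $\sum_{j=3}^{K+2}\gamma_j\le5$.
\end{lemma}

\begin{proof}
Put $\phi_j(\xi)=|\E\,e(a_j\xi)|^2$. For $0\le i,j<J$, take a copy
$(a_j',b_j')$ of $(a_j,b_j)$ independent of $(a_i,b_i)$, and set
\[
 M(i,j)=\E\,U(a_i-b_i,a_j'-b_j')=\E\int\phi_j\,d\nu_{a_i-b_i}\in[0,1].
\]
If $j<j'$, then $B_{j'}\subseteq B_{j+1}$, and Lemma~\ref{lem:scales}(b)
gives $\phi_{j'}\le\phi_j+2/W$. So raising the second argument of $M$
increases $M$ by at most $2/W$. The same holds for the first argument,
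because $M$ is symmetric by (U1).

Lemma~\ref{lem:scales}(b) also gives
$\mathbf1_{B_{j-2}\setminus B_{j+1}}\le\phi_{j-3}-\phi_{j+1}+2/W$.
Therefore
\[
 \gamma_j\le M(j,j-3)-M(j,j+1)+\frac2W
 \le M(j-3,j-3)-M(j+1,j+1)+\frac6W.
\]
The sum over $j$ telescopes to at most $4+6K/W\le5$.
\end{proof}

\subsection{Almost constant correlations}

We can now show that $U$ is close to a constant at most scales.

\begin{proposition}\label{prop:constant}
There are numbers $c_j\in[0,1]$ such that
\[
 \frac1K\sum_{j=3}^{K+2}\E\,\bigl|U(a_j-b_j,a_j+b_j)-c_j\bigr|\ll K^{-1/8}.
\]
\end{proposition}

\begin{proof}
Fix $3\le j\le K+2$, and let $a,b,a',b'$ be independent copies of $a_j$.
Write
\[
 \mu(k)=\nu_k(B_{j+1}),\qquad
 U^\flat(k,l)=\int_{\T\setminus B_{j-2}}e(l\xi)\,d\nu_k(\xi).
\]

\step{1}{Bound $U^\flat$ along progressions.}
Let $k,l\in\Z$. Expand the square below, and apply
Lemma~\ref{lem:scales}(b) at scale $j-1$ with the constant dilation $2$.
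This gives
\begin{align}
 \E_{h\in P_{j-1}}|U^\flat(k,l+2h)|^2
 &\le\int_{\T\setminus B_{j-2}}\int_\T
   \bigl|\E_{h\in P_{j-1}}e(2h(\xi-\theta))\bigr|
   \,d\nu_k(\xi)\,d\nu_k(\theta)\notag\\
 &\le\sup_{\theta\notin B_{j-2}}\nu_k(\theta+B_{j-1})+W^{-1/2}
 \ll K^{-1/4},\label{eq:minor}
\end{align}
where the last bound is Lemma~\ref{lem:atoms} at scale $j-2$.

\step{2}{Remove the second variable.}
Now let $k=a-b$, and let $l$ be either $a+b$ or $a'-b'$. We claim that in
both cases
\begin{equation}\label{eq:one-variable}
 \E\,|U(k,l)-\mu(k)|\le\gamma_j+O(K^{-1/8}).
\end{equation}
By Lemma~\ref{lem:scales}(a), $|e(l\xi)-1|\le4\pi/W$ on $B_{j+1}$.
Splitting the integral in (U2) into three parts gives
\[
 |U(k,l)-\mu(k)|
 \le\frac{4\pi}W+\nu_k(B_{j-2}\setminus B_{j+1})+|U^\flat(k,l)|.
\]
The middle term has expectation $\gamma_j$. For the last term, let
$h\in P_{j-1}$. In the first case replace $(a,b)$ by $(a+h,b+h)$, and in
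the second replace $(a',b')$ by $(a'+h,b'-h)$. Either substitution turns
$(k,l)$ into $(k,l+2h)$. By two applications of
Lemma~\ref{lem:scales}(c), it changes $\E|U^\flat(k,l)|$ by at most $2/W$.
Averaging over $h$ and using \eqref{eq:minor} with Cauchy--Schwarz, we get
$\E|U^\flat(k,l)|\ll K^{-1/8}$. This proves \eqref{eq:one-variable}.

\step{3}{Remove the first variable.}
The variables $k=a-b$ and $k'=a'-b'$ are independent and have the same
law, and $U(k,k')=U(k',k)$. So the second case of \eqref{eq:one-variable}
gives
\[
 \E|\mu(k)-\mu(k')|
 \le\E|\mu(k)-U(k,k')|+\E|U(k',k)-\mu(k')|
 \le2\gamma_j+O(K^{-1/8}).
\]
The same bound then holds for $\E|\mu(k)-c_j|$, where
$c_j=\E\,\mu(k')\in[0,1]$. With the first case of
\eqref{eq:one-variable}, this yields
\[
 \E\,|U(a-b,a+b)-c_j|\le3\gamma_j+O(K^{-1/8}).
\]
It remains to average over $j$ and apply Lemma~\ref{lem:telescoping}.
\end{proof}

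\section{Proof of the main theorem}\label{sec:main}

\subsection{Construction of the measure}

Here is the precise form of \eqref{eq:principle}.

\begin{proposition}\label{prop:measure}
There is an absolute constant $C_0\ge1$ for which the following holds. Let
$K\ge2$ and $V\ge1$ be integers, and let $t$ be a random element of
$\D(V)$. Then there is a random Pythagorean ratio $r$, always satisfying
$\log\hgt(r)\le C_0K^6(1+\log V)$, such that
\[
 |\E\,g(r)|\le2|\E\,g(t)|+C_0K^{-1/16}\qquad\text{for all }g\in\M.
\]
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:correlations} with the given $K$
and $t$, and with $W=V\cdot((2K)^4)!$. Put $Y=W^{9J}$.

\step{1}{Define the ratio.}
Choose $j$ uniformly from $\{3,\ldots,K+2\}$, and then sample $a_j$.
Independently, choose $m$ uniformly from $\{Y+1,\ldots,2Y\}$, and let
\[
 q=\prod_{d=2}^{2K}d^{\,n_d},
\]
where the exponents $n_d$ are independent and uniform on $[K]$. Then
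$q\le W^J$ and $a_j\le W^{8J}$, so $qa_j\le Y<m$. Set
\[
 r=R(m,qa_j).
\]
Its height is at most $4Y^2$, and
$\log(4Y^2)\ll K\log W\ll K(\log V+K^5)$.

\step{2}{Define the correlation.}
Fix $g\in\M$. Let $F:\Z\to\C$ agree with $g$ on $[3Y]$ and vanish
elsewhere, and put
\[
 U(k,l)=\frac1{3Y}\,\E_q\sum_{y\in\Z}
 F(y)\overline{F(y+qk)}\,\overline{F(y+ql)}F(y+qk+ql).
\]
Property (U1) is clear. For (U2), write
$F_n(y)=F(y+n)\overline{F(y)}$ and
$\widehat{F_n}(\xi)=\sum_yF_n(y)e(-y\xi)$. By Parseval's identity, the sum
over $y$ above equals
\[
 \sum_{y\in\Z}F_{qk}(y+ql)\overline{F_{qk}(y)}
 =\int_\T|\widehat{F_{qk}}(\xi)|^2e(ql\xi)\,d\xi.
\]
The measure $(3Y)^{-1}|\widehat{F_{qk}}(\xi)|^2d\xi$ has mass at most one.
Push it forward by $\xi\mapsto q\xi$ and average over $q$ to obtain
$\nu_k$.

For (U3), replacing $(k,l)$ by $(dk,dl)$ amounts to replacing $n_d$ by
$n_d+1$. This changes one of the $K$ terms in the average over $n_d$, and
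each term has modulus at most one.

\step{3}{Apply Cauchy--Schwarz.}
Since $m\pm qa_j\in[3Y]$, multiplicativity gives
\[
 g(r)=\overline{g(2mq)}\cdot\overline{g(a_j)}F(m-qa_j)F(m+qa_j).
\]
Apply Cauchy--Schwarz in $(j,q,m)$, which removes the first factor, and
extend the sum over $m$ to $\Z$ by positivity. We find
\begin{align*}
 |\E\,g(r)|^2
 &\le\E_j\E_q\frac1Y\sum_{m\in\Z}
   \Bigl|\E_{a_j}\overline{g(a_j)}F(m-qa_j)F(m+qa_j)\Bigr|^2\\
 &=3\,\E_j\E_{a_j,b_j}\overline{g(a_j)}g(b_j)\,U(a_j-b_j,a_j+b_j).
\end{align*}
For the equality, expand the square and substitute $y=m-qa_j$.
Proposition~\ref{prop:constant} now gives
\[
 |\E\,g(r)|^2\le3\,\E_j\,c_j|\E_{a_j}g(a_j)|^2+O(K^{-1/8}).
\]
Here $0\le c_j\le1$ and $\E_{a_j}g(a_j)=\E\,g(t)\cdot\E_{h\in P_j}g(h)$.
So the right side is at most $3|\E\,g(t)|^2+O(K^{-1/8})$. Taking square
roots completes the proof.
\end{proof}

\subsection{The density bound}

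We apply Proposition~\ref{prop:measure} repeatedly, with $t$ a random walk
generated by the ratios already chosen.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\delta<1/10$.

\step{1}{Choose the parameters.}
Put
\[
 K=\Bigl\lceil\Bigl(\frac{C_0+2}\delta\Bigr)^{16}\Bigr\rceil,\qquad
 \Lambda=3C_0K^7,\qquad
 T=\Bigl\lceil\frac{\log(2/\delta)}{\log2}\Bigr\rceil.
\]
Then $T\log\Lambda\le C\log^2(2/\delta)$ for an absolute $C\ge1$. To prove
\eqref{eq:threshold}, we may therefore assume $N\ge\exp(\Lambda^T)$.

Suppose that some admissible subset of $\Phi_N$ has density
$\alpha>2\delta$, and let $\sigma$ be given by Lemma~\ref{lem:transfer}.
Since $N\ge\delta^{-16}$, we have $3(\log N)/N\le3N^{-1/2}\le\delta^2$.
Hence every Pythagorean ratio $r$ of height at most $N$ satisfies
\begin{equation}\label{eq:small}
 0\le\int g(r)\,d\sigma(g)\le\delta/2.
\end{equation}

\step{2}{Halve the integral of a Riesz product.}
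Given Pythagorean ratios $r_1,\ldots,r_i$, write
\[
 \psi_i(g)=\prod_{s=1}^i\frac{1+\Re g(r_s)}2\in[0,1],\qquad
 L_i=1+\sum_{s=1}^i\log\hgt(r_s).
\]
We choose the ratios inductively so that, for $0\le i\le T$,
\begin{equation}\label{eq:induction}
 \int\psi_i\,d\sigma\le2^{-i}+\frac{3\delta}2,\qquad L_i\le\Lambda^i.
\end{equation}
This holds for $i=0$. Suppose it holds for some $i<T$.

Let $t=\prod_{s\le i}r_s^{w_s}$, where the $w_s$ are independent, and each
is a sum of $K$ independent steps equal to $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. Then $\E\,g(t)=\psi_i(g)^K$. If $r_s=u_s/v_s$
in lowest terms, then $t\in\D(V)$ with $V=\prod_{s\le i}(u_sv_s)^K$, and
$1+\log V\le2KL_i$.

Let $r$ be the random ratio supplied by Proposition~\ref{prop:measure}.
All its values satisfy
\[
 L_i+\log\hgt(r)\le L_i+2C_0K^7L_i\le\Lambda^{i+1}\le\log N,
\]
so \eqref{eq:small} applies to them. As $(1-y)y^K\le1/K$ for $0\le y\le1$,
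every $g\in\M$ satisfies
\[
 (1-\psi_i(g))\,|\E\,g(r)|\le\frac2K+C_0K^{-1/16}\le\delta.
\]
Consequently
\[
 \E\,\Re\int\psi_i(g)g(r)\,d\sigma(g)
 =\E\int g(r)\,d\sigma(g)-\Re\int(1-\psi_i(g))\,\E\,g(r)\,d\sigma(g)
 \le\frac{3\delta}2.
\]
We can thus pick a value $r_{i+1}$ of $r$ with
$\Re\int\psi_i(g)g(r_{i+1})\,d\sigma(g)\le3\delta/2$. For this choice
$L_{i+1}\le\Lambda^{i+1}$, and
\[
 \int\psi_{i+1}\,d\sigma
 \le\frac12\int\psi_i\,d\sigma+\frac{3\delta}4
 \le2^{-i-1}+\frac{3\delta}2.
\]
This completes the induction. Since $\psi_T\ge0$ and $\psi_T(1)=1$,
\eqref{eq:induction} gives
\[
 \alpha=\sigma(\{1\})\le\int\psi_T\,d\sigma
 \le2^{-T}+\frac{3\delta}2\le2\delta.
\]
This contradiction proves \eqref{eq:threshold}.

\step{3}{Invert the threshold.}
Given $N\ge3$, take $\delta=2\exp\bigl(-\sqrt{C^{-1}\log\log N}\bigr)$.
If $\delta<1/10$, then \eqref{eq:threshold} gives $f(N)\le2\delta N^N$.
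Otherwise $f(N)\le N^N\le10\delta N^N$. In both cases \eqref{eq:rate}
holds.
\end{proof}

\section*{AI-use disclosure}
The argument and the text were produced by Claude, an AI system. They have
not been refereed or formally verified.

\end{document}
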